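\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A short proof of Koike's criteria]
{A short proof of Koike's criteria for the formal principle for line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike gave two cohomological criteria for the formal principle for holomorphic line bundles along an analytic subset $Y$ of a compact K\"ahler manifold $X$.
We give a short proof of both.
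It rests on one \v{C}ech computation, which shows that every class in $H^1(X,\mathcal{I}_Y)$ vanishes near $Y$.
It needs no metric on the line bundle, no $\partial\overline{\partial}$-equation, and no triangulation.
The argument also shows that the second criterion extends to arbitrary codimension and is necessary as well as sufficient.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a reduced analytic subset $Y$ of a complex manifold $X$, with ideal sheaf $\cI=\cI_Y$.
The complex spaces $Y_\mu=(Y,\cO_X/\cI^{\mu+1})$, $\mu\geq0$, are the infinitesimal neighborhoods of $Y=Y_0$, and $Y_\infty=(Y,\varprojlim_\mu\cO_X/\cI^{\mu+1})$ is the formal completion.
A holomorphic line bundle which is trivial near $Y$ has trivial pull-back to all of these spaces.
The formal principle asserts a converse.

\begin{definition}[{\cite[Definition 1.1]{K}}]
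The pair $(Y,X)$ satisfies {\it the formal principle for line bundles} ({\it the FPLB}) if every holomorphic line bundle defined near $Y$ whose pull-back to $Y_\infty$ is trivial is holomorphically trivial on some neighborhood of $Y$.
\end{definition}

Results of Griffiths \cite{Gri} give the FPLB for compact submanifolds of dimension at least $2$ with positive normal bundle, and a theorem of Peternell gives it for exceptional subsets (see \cite[Chapter VII, Theorem 4.5]{GPR} and \cite[\S 6.1]{K}).
Ueda \cite[\S 5.4]{U} showed that it can fail for a curve with topologically trivial normal bundle.
For compact K\"ahler $X$, Koike found the following criteria in terms of the complement of $Y$.
Our purpose is to give them a simpler proof.

\begin{theorem}[{Koike \cite[Theorem 1.2]{K}}]\label{thm:main}
Suppose that $X$ is a compact K\"ahler manifold, $Y\subset X$ is a non-empty analytic subset, and $M=X\setminus Y$. \\
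$(i)$ If the natural map $H^2_c(M,\cO_M)\to H^2(M,\cO_M)$ is injective, then every holomorphic line bundle $L$ defined near $Y$ with $L|_Y$ holomorphically trivial is holomorphically trivial on some neighborhood of $Y$. Hence $(Y,X)$ satisfies the FPLB. \\
$(ii)$ If $Y$ is the support of an effective divisor $D$ for which the natural map $H^2_c(M,\cO_M)\to\varprojlim_\mu H^2(X,\cO_X(-\mu D))$ is injective, then $(Y,X)$ satisfies the FPLB.
\end{theorem}

With little extra work, our proof yields a sharper statement, which requires no divisor and includes the converse of $(ii)$.
A partial converse was obtained in \cite[Lemma 6.12]{K}.

\begin{theorem}\label{thm:sharp}
Let $X$, $Y$, and $M$ be as in Theorem \ref{thm:main}.
The group of isomorphism classes of germs along $Y$ of holomorphic line bundles which are trivial on $Y_\infty$ is isomorphic to the kernel of the natural map
\[
H^2_c(M,\cO_M)\to\varprojlim_\mu H^2(X,\cI^\mu).
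\]
Hence $(Y,X)$ satisfies the FPLB if and only if this map is injective.
\end{theorem}

It follows, for instance, that the FPLB fails for Serre's example (Proposition \ref{prop:serre}), a case asked about in \cite[Question 6.5]{K}.

The only earlier proof of Theorem \ref{thm:main} that we know of is Koike's.
He attaches to $L$ an obstruction class in $H^2_c(M,\cO_M)$.
When it vanishes, he constructs a special Hermitian metric on $L$, makes it flat by solving a $\ddbar$-equation, and trivializes the resulting unitary flat bundle on a neighborhood which retracts onto $Y$.
He also gives a purely cohomological proof of a weak form of $(i)$, under the extra hypothesis that $H^1(X,\cI^\mu)=0$ for large $\mu$ \cite[Proposition 4.1]{K}.

Our point is that, although $H^1(X,\cI)$ need not vanish, each of its elements vanishes near $Y$ (Proposition \ref{prop:key}).
Indeed, by Hodge theory a cocycle of $\cI$ on $X$ is the sum of a real constant cocycle and a coboundary $h_k-h_j$.
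The $h_j$ turn out to be locally constant on $Y$, and subtracting these constants removes the real cocycle.
Both parts of Theorem \ref{thm:main} can then be read off from the exact sequence of the pair $(X,Y)$.

Several ingredients come from earlier work.
The idea of an obstruction in $H^2_c(M,\cO_M)$ is Koike's, and taking logarithms of transition functions follows \cite{Gri} and \cite[\S 3.2]{K}.
The maximum principle is applied to imaginary parts as in \cite[Proposition 1]{U} and \cite[Lemma 2.3]{K}.
Proposition \ref{prop:key} is an analogue, for actual neighborhoods, of Ramanujam's lemma \cite{R} that the kernel of $H^1(X,\cO_X)\to H^1(D,\cO_D)$ depends only on the support of an effective divisor $D$ on a complex projective surface.
For closed holomorphic $1$-forms, related arguments appear in \cite[Lemma 2.4]{PT} and \cite[Lemma 4.3]{KT}.
None of these results is assumed below.

In \S\ref{section:prelim} we state the four textbook facts on which the proof depends.
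In \S\ref{section:obstr} we define the obstruction class and prove Proposition \ref{prop:key}.
The two theorems are deduced in \S\ref{section:proof}.
In \S\ref{section:exdiss} we compare the argument with Koike's and treat Serre's example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:prelim}

\subsection{Notation}

From now on $X$ is a compact K\"ahler manifold, $Y\subset X$ is a non-empty reduced analytic subset, and $M=X\setminus Y$.
The set $Y$ may be singular or disconnected.
\begin{itemize}
\item For a sheaf $\cF$ on $X$, we write $\cF|_Y$ for the topological restriction, whose stalk at $y\in Y$ is $\cF_y$. Thus $\cO_X|_Y$ consists of germs of functions on $X$, and $\cO_Y$ is its quotient by $\cI|_Y$.
\item A locally constant function $c$ on an open subset of $Y$ is regarded as a section of $\cO_X|_Y$, whose germ at $y$ is the constant $c(y)$.
\item For a holomorphic line bundle $L$ defined near $Y$, we write $L|_{Y_\mu}$ for the usual pull-back to the complex space $Y_\mu$, and $[L]\in H^1(Y,\cO_X^*|_Y)$ for the class of its transition functions.
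\item For $\mu\geq1$, the map $\iota_\mu\colon H^1(Y,\cI^\mu|_Y)\to H^1(Y,\cI|_Y)$ is induced by the inclusion $\cI^\mu\subset\cI$.
\end{itemize}

\subsection{Some standard facts}

\noindent{\bf (A)} \cite[II, Th\'eor\`eme 4.11.1]{God}
For a sheaf $\cF$ of abelian groups on $X$, we have $H^q(Y,\cF|_Y)=\varinjlim_VH^q(V,\cF)$, the limit being over the open neighborhoods of $Y$.
So every element of $H^1(Y,\cO_X^*|_Y)$ has the form $[L]$, and $[L]=1$ exactly when $L$ is trivial on some neighborhood of $Y$.

\medskip
\noindent{\bf (B)} \cite[II, Th\'eor\`eme 4.10.1]{God}
There is an exact sequence, functorial in $\cF$,
\[
H^1(X,\cF)\to H^1(Y,\cF|_Y)\to H^2_c(M,\cF|_M)\to H^2(X,\cF).
\]
The last arrow is the natural map given by extension by zero.
Its composition with restriction to $M$ is the natural map $H^2_c(M,\cF|_M)\to H^2(M,\cF|_M)$.
For $\cF=\cI^\mu$ with $\mu\geq1$, we write the sequence as
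\begin{equation}\label{eq:pair}
H^1(X,\cI^\mu)\to H^1(Y,\cI^\mu|_Y)\xrightarrow{\ \delta_\mu\ }H^2_c(M,\cO_M)\xrightarrow{\ e_\mu\ }H^2(X,\cI^\mu).
\end{equation}
By functoriality, $\delta_\mu=\delta_1\circ\iota_\mu$.

\medskip
\noindent{\bf (C)} \cite[Chapter 0 \S 7]{GH}
The natural map $H^1(X,\mathbb{R})\to H^1(X,\cO_X)$ is surjective.
This is the Hodge decomposition in degree one: a class in $H^{0,1}(X)$ has a $d$-closed representative $\alpha$, which is the $(0,1)$-part of the real closed form $\alpha+\overline{\alpha}$.
We use the K\"ahler hypothesis only through this fact.

\medskip
\noindent{\bf (D)} \cite[Chapter 5 \S 5]{GR}
If $g$ is a holomorphic function on a reduced complex space and $|g|$ has a local maximum at $y$, then $g$ is constant near $y$.
In particular, holomorphic functions on the compact space $Y$ are locally constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstruction class and its vanishing}\label{section:obstr}

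\subsection{Definition of $v(L)$}

\begin{lemma}\label{lem:log}
The map $\exp\colon H^1(Y,\cI|_Y)\to H^1(Y,\cO_X^*|_Y)$ is injective.
For $\mu\geq1$, a line bundle $L$ defined near $Y$ is trivial on $Y_{\mu-1}$ if and only if $[L]$ lies in the image of $\exp\circ\,\iota_\mu$.
\end{lemma}

\begin{proof}
Let $y\in Y$, and let $\mathfrak{m}$ be the maximal ideal of $\cO_{X,y}$.
The exponential is a group isomorphism $\mathfrak{m}\to1+\mathfrak{m}$.
It maps $\cI_y^\mu$ onto $1+\cI_y^\mu$, because $e^f-1$ is $f$ times a unit for $f\in\mathfrak{m}$.
Hence
\[
0\to\cI^\mu|_Y\xrightarrow{\ \exp\ }\cO_X^*|_Y\to\cO_{Y_{\mu-1}}^*\to1
\]
is exact, and its cohomology sequence gives the second assertion.
Global sections of $\cO_Y^*$ are locally constant by (D), so they lift to $\cO_X^*|_Y$.
The cohomology sequence for $\mu=1$ therefore gives the first assertion.
\end{proof}

If $L|_Y$ is trivial, there is thus a unique $\xi(L)\in H^1(Y,\cI|_Y)$ with $\exp\xi(L)=[L]$.
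We put
\[
v(L):=\delta_1(\xi(L))\in H^2_c(M,\cO_M).
\]

\subsection{Global classes vanish near $Y$}

\begin{proposition}\label{prop:key}
The restriction map $H^1(X,\cI)\to H^1(Y,\cI|_Y)$ is zero.
Equivalently, by \eqref{eq:pair}, the map $\delta_1$ is injective.
\end{proposition}

\begin{proof}
Let $\{f_{jk}\}$ be a $1$-cocycle of $\cI$ for an open covering $\{U_j\}$ of $X$.
By (C), after refining the covering we can write
\begin{equation}\label{eq:hodge}
f_{jk}=r_{jk}+h_k-h_j\quad\text{on }U_j\cap U_k,
\end{equation}
where $r_{jk}$ is real and locally constant and $h_j\in\Gamma(U_j,\cO_X)$.
Let $c_j$ be the function $y\mapsto h_j(y)$ on $U_j\cap Y$.
Since $f_{jk}$ vanishes on $Y$,
\begin{equation}\label{eq:onY}
r_{jk}=c_j-c_k\quad\text{on }U_j\cap U_k\cap Y.
\end{equation}

We claim that each $c_j$ is locally constant.
By \eqref{eq:onY}, the functions ${\rm Im}\,c_j$ glue to a continuous function $u$ on $Y$.
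On a connected component of $Y$, the set $A$ where $u$ attains its maximum is closed and non-empty.
As $|\exp(-\sqrt{-1}c_j)|=e^u$, fact (D) shows that $c_j$ is constant near each point of $A\cap U_j$.
So $A$ is also open.
It is therefore the whole component, and the claim follows.

Now \eqref{eq:onY} is an identity between constant germs, so it holds in $\cO_X|_Y$.
Substituting it into \eqref{eq:hodge} gives
\[
f_{jk}=(h_k-c_k)-(h_j-c_j),\qquad h_j-c_j\in\Gamma(U_j\cap Y,\cI|_Y).
\]
Thus $\{f_{jk}\}$ restricts to a coboundary of $\cI|_Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main} and its refinement}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both parts we are given a line bundle $L$ with $L|_Y$ trivial, and it suffices to show that $v(L)=0$.
Indeed, Proposition \ref{prop:key} then gives $\xi(L)=0$, so $[L]=1$ and $L$ is trivial near $Y$ by (A).

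If $L$ is trivial on $Y_{\mu-1}$, then $\xi(L)$ lies in the image of $\iota_\mu$ by Lemma \ref{lem:log}, so $v(L)$ lies in the image of $\delta_1\circ\iota_\mu=\delta_\mu$.
By the exactness of \eqref{eq:pair},
\begin{equation}\label{eq:jet}
L|_{Y_{\mu-1}}\text{ is trivial}\implies e_\mu(v(L))=0\in H^2(X,\cI^\mu).
\end{equation}

$(i)$ By \eqref{eq:jet} we have $e_1(v(L))=0$.
The injective map $H^2_c(M,\cO_M)\to H^2(M,\cO_M)$ factors through $e_1$.
Hence $v(L)=0$.

$(ii)$ Suppose that $L$ is trivial on $Y_\infty$, and hence on every $Y_\mu$.
Let $m$ be the largest multiplicity of a component of $D$.
Then $\cI^{m\mu}\subset\cO_X(-\mu D)$, so the map $H^2_c(M,\cO_M)\to H^2(X,\cO_X(-\mu D))$ factors through $e_{m\mu}$.
By \eqref{eq:jet}, it sends $v(L)$ to $0$ for every $\mu\geq1$.
The injectivity assumption gives $v(L)=0$.
\end{proof}

Theorem \ref{thm:main} is now proved, and it does not depend on anything that follows.

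\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Proposition \ref{prop:key} and \eqref{eq:jet}, the homomorphism $[L]\mapsto v(L)$ embeds the group in question into $\bigcap_\mu\Ker e_\mu$, which is the kernel in the statement.
Conversely, let $a$ be an element of this intersection.
By \eqref{eq:pair}, for each $\mu\geq1$ we can write $a=\delta_1(\iota_\mu\xi_\mu)$ with $\xi_\mu\in H^1(Y,\cI^\mu|_Y)$.
Since $\delta_1$ is injective, $\iota_\mu\xi_\mu=\xi_1$ for all $\mu$.
Choose $L$ with $[L]=\exp\xi_1$.
Then $L$ is trivial on every $Y_\mu$ by Lemma \ref{lem:log}, and $v(L)=a$.

It remains to see that $L$ is trivial on $Y_\infty$, which is the usual Mittag-Leffler argument.
Fix a nowhere vanishing section $s_0$ of $L|_Y$, and let $S_\mu$ be the affine space of sections of $L|_{Y_\mu}$ which extend $s_0$.
It is non-empty, because by (D) a trivializing section of $L|_{Y_\mu}$ agrees with $s_0$ on $Y$ up to a nowhere zero locally constant factor.
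It is finite dimensional, because a coherent sheaf on a compact complex space has a finite dimensional space of sections (Cartan--Serre).
So for fixed $\mu$ the images of $S_\nu\to S_\mu$ stabilize, as $\nu\to\infty$, to a non-empty set $S'_\mu$, and the maps $S'_{\mu+1}\to S'_\mu$ are surjective.
We can therefore choose a compatible sequence $s_\mu\in S'_\mu$.
In a local frame of $L$ this is a compatible sequence of units of the $\cO_{Y_\mu}$, that is, a unit of $\cO_{Y_\infty}$.
Hence it trivializes $L$ on $Y_\infty$.
\end{proof}

For $D$ and $m$ as above we have $\cI^{m\mu}\subset\cO_X(-\mu D)\subset\cI^\mu$.
The maps in Theorem \ref{thm:main} $(ii)$ and Theorem \ref{thm:sharp} therefore have the same kernel, so the injectivity assumed in $(ii)$ is also necessary for the FPLB.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and an example}\label{section:exdiss}

\subsection{Comparison with the original proof}

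The proof in \cite{K} also uses (A), (D), the Hodge theory behind (C), and an exact sequence for compact supports.
There the sequence is that of $M$ and its ends, with coefficients in $\cO_M$.
We use that of the pair $(X,Y)$, with coefficients in $\cI^\mu$.
Together with Proposition \ref{prop:key}, this change makes the following steps unnecessary:
\begin{itemize}
\item the construction of a Hermitian metric whose curvature has a primitive vanishing to prescribed order along $Y$ \cite[Lemma 5.1]{K};
\item the solution of a $\ddbar$-equation near $Y$, and the passage from a flat metric to a unitary flat structure \cite[Propositions 5.2 and 5.3]{K};
\item \L ojasiewicz's triangulation theorem, used there to obtain a neighborhood which deformation retracts onto the possibly singular set $Y$ \cite[\S 2.2]{K};
\item the computation in the Dolbeault resolution of $\cI^\mu$ \cite[Lemma 5.5]{K}, which is where the ideal is required to be locally free.
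\end{itemize}
In addition, the uniqueness of $\xi(L)$ in Lemma \ref{lem:log} replaces the verification that the obstruction is independent of choices \cite[Lemmas 3.5 and 4.2]{K}.

\subsection{The FPLB for Serre's example}

Let $C$ be an elliptic curve, $E$ the non-split extension of $\cO_C$ by $\cO_C$, and $X=\mathbb{P}(E)$.
Let $Y\subset X$ be the section of self-intersection $0$.
Then $M$ is biholomorphic to $\mathbb{C}^*\times\mathbb{C}^*$, while every regular function on the algebraic variety $M$ is constant \cite[Chapter VI, Example 3.2]{H1}.
The canonical divisor of $X$ is linearly equivalent to $-2Y$ \cite[Chapter V, Lemma 2.10]{H2}.

\begin{proposition}\label{prop:serre}
This pair $(Y,X)$ does not satisfy the FPLB.
The germs of line bundles which are trivial on $Y_\infty$ form an infinite dimensional vector space.
\end{proposition}

\begin{proof}
By Serre duality, $H^2(X,\cI^\mu)$ is dual to $H^0(X,\cO_X((\mu-2)Y))$.
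The latter consists of regular functions on $M$, so it has dimension at most $1$.
The subspaces $\Ker e_\mu$ of $H^2_c(M,\cO_M)$ thus have codimension at most $1$.
They decrease with $\mu$, so their intersection also has codimension at most $1$.

By Stokes' theorem, a holomorphic $2$-form $\sigma$ on $M$ defines a linear functional $[\alpha]\mapsto\int_M\sigma\wedge\alpha$ on $H^2_c(M,\cO_M)=H_c^{0,2}(M)$.
This functional is non-zero if $\sigma\neq0$, as one sees by taking $\alpha=\chi\overline{\sigma}$ for a bump function $\chi\geq0$.
The holomorphic $2$-forms on $\mathbb{C}^*\times\mathbb{C}^*$ form an infinite dimensional space, so $H^2_c(M,\cO_M)$ is infinite dimensional.
Now apply Theorem \ref{thm:sharp}.
\end{proof}

The corresponding difference between the formal and the analytic classification of the neighborhoods themselves is studied by Loray, Touzet, and Voronin \cite{LTV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
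\begin{thebibliography}{GPR}

\bibitem[God]{God} R. Godement, {\it Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem[GPR]{GPR} H. Grauert, Th. Peternell, and R. Remmert (eds.), {\it Several Complex Variables VII}, Encyclopaedia Math. Sci. 74, Springer, 1994.

\bibitem[GR]{GR} H. Grauert and R. Remmert, {\it Coherent Analytic Sheaves}, Grundlehren Math. Wiss. 265, Springer, 1984.

\bibitem[Gri]{Gri} P. A. Griffiths, The extension problem in complex analysis II; embeddings with positive normal bundle, Amer. J. Math. 88 (1966), 366--446.

\bibitem[GH]{GH} P. Griffiths and J. Harris, {\it Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem[H1]{H1} R. Hartshorne, {\it Ample Subvarieties of Algebraic Varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[H2]{H2} R. Hartshorne, {\it Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

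\bibitem[K]{K} T. Koike, Formal principle for line bundles on neighborhoods of an analytic subset of a compact K\"ahler manifold, arXiv:2409.20367.

\bibitem[KT]{KT} T. Koike and M. Takakura, Ueda-type linearization of global complete intersections in compact K\"ahler manifolds, arXiv:2612.34962.

\bibitem[LTV]{LTV} F. Loray, F. Touzet, and S. Voronin, Two dimensional neighborhoods of elliptic curves: analytic classification in the torsion case, arXiv:2001.03033.

\bibitem[PT]{PT} J. V. Pereira and O. Thom, On the formal principle for curves on projective surfaces, arXiv:1906.12219.

\bibitem[R]{R} C. P. Ramanujam, Remarks on the Kodaira vanishing theorem, J. Indian Math. Soc. (N.S.) 36 (1972), 41--51.

\bibitem[U]{U} T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. 22 (1982/83), 583--607.

\end{thebibliography}

\end{document}
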